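\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\newcounter{para}
\newcommand{\para}[1]{\refstepcounter{para}\subsubsection*{\S\thepara.\ #1}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathbb O}
\newcommand{\XX}{\mathbb X}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\V}{\mathsf V}
\newcommand{\HH}{\mathsf H}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\inv}{\operatorname{inv}}

\title{Switch morphisms and the triviality of\\ double-point enhanced grid homology}
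\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lipshitz's double-point enhanced grid homology counts all the rectangles of a grid diagram, empty or not, with a variable $v$ recording the dots they contain. It has been an open problem whether this link invariant is stronger than link Floer homology.

We prove that it is not. For every grid diagram, the enhanced complex is isomorphic over $\Z$ to the usual one tensored with $\Z[v]$. The isomorphism fixes the cycles which define the Legendrian and transverse invariants. It is built with maps resembling the switch morphisms of Audoux's singular link Floer homology, on a torus without decorations.
\end{abstract}

\section*{Introduction}

Link Floer homology can be computed from a \emph{grid diagram}, that is, a square grid on a torus with one $O$ and one $X$ in each row and each column \cite{MOS,MOST}. The generators are sets of dots. The differential counts the rectangles which avoid the $X$'s and are \emph{empty}, meaning that no dot lies inside. We denote the resulting homology by $HL^-$.

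Emptiness is not needed to get a differential. R.~Lipshitz observed that non-empty rectangles correspond to holomorphic curves with double points, and that counting them with an extra variable $v$ gives an invariant again \cite{Lip06,Lip09}. The minus version of this \emph{double-point enhanced grid homology} is set out in the book of P.~Ozsv\'ath, A.~Stipsicz and Z.~Szab\'o \cite[\S5.5]{OSS}. We denote it by $HL^-_v$. T.~Ratigan, J.~Wang and L.~Wang proved its invariance combinatorially \cite{RWW}. O.~Thakar gave it integer coefficients, a skein exact sequence and analogues of $\tau$ \cite{Tha}. A.~Lewis, Z.~Ojakli, I.~Petkova and B.~Shapiro used its Legendrian invariants to obstruct Lagrangian cobordisms \cite{LOPS}.

The basic question is whether anything has been gained. In other words, is there always an isomorphism
\begin{equation}\label{eq:Question}
HL^-_v\;\cong\; HL^-\otimes\Z[v]\ ?
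\end{equation}
The question goes back to \cite{Lip09}. It is posed in \cite{OSS}, with coefficients modulo $2$, and taken up in \cite{RWW,Tha}. The powers of $v$ give a spectral sequence from the right-hand side to the left-hand side. To our knowledge, \eqref{eq:Question} was known only on computed examples and when the gradings leave no other possibility.

\medskip

Our tool has an analogue in a different problem. To extend link Floer homology to singular links, B.~Audoux \cite{Aud} associates to a crossing change a \emph{switch morphism}, which counts rectangles with a peak on one side. Several such morphisms cannot simply be added to the differential, since they fail to anti-commute. He completes their sum with polygons having several peaks, and this restores a differential. The cancellations behind his construction take place among polygons, whatever decorations they contain. Our maps, which we also call switches, are defined without decorations, and we use completed switches as a way of \emph{deforming} a grid differential.

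In this paper, we answer \eqref{eq:Question} positively for every link, over $\Z$, and at the chain level (Theorem~\ref{Main}). To do so,
\begin{itemize}
\item[-] we lift the enhanced differential to the algebra of positive domains of the bare torus, where its square is a sum of annuli;
\item[-] we remove the unwanted annuli by completed switches, which have no effect once the $X$'s are put back;
\item[-] and we show that what remains of the enhancement is a change of basis.
\end{itemize}
It follows that the enhanced Legendrian and transverse invariants are also the usual ones (Theorem~\ref{Legendrian}).

Several ingredients are borrowed. Complexes of positive domains were used for obstruction arguments in \cite{MOT} and \cite{MS}. Proposition~\ref{Acyclic} is, in cohomological form, a computation of C.~Manolescu and S.~Sarkar \cite{MS}. We include a short proof, which begins as theirs does and ends with a crushing filtration in the manner of \cite{Aud}. Rectangles winding around the torus already occur in work on the enhanced theory \cite{RWW,Tha}. Lemma~\ref{SwitchBoundary} is a variant of the homotopy between the variables $U_i$ in \cite{MOST}. Removing a deformation order by order is a classical scheme \cite{Ger}.

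\subsection*{User's guide}

Section~\ref{sec:Floer} contains the definitions and the main statement. Section~\ref{sec:Domains} lifts the two differentials to the bare torus. Sections~\ref{sec:Switch} and~\ref{sec:Acyclicity} are independent of each other, and are combined in Section~\ref{sec:Rigidity}. Section~\ref{sec:Discussion} draws consequences. Paragraphs are numbered continuously.

\section{Link Floer homology and its enhancement}\label{sec:Floer}

\para{Grids and generators}\label{par:Grids}

Let $n\geq2$. On the torus $\R^2/n\Z^2$, the vertical and the horizontal integer lines are numbered from $1$ to $n$. The \emph{square} $(i,j)$ is $[i,i+1]\times[j,j+1]$. It lies in column $i$ and row $j$, these indices being read modulo $n$.

A \emph{grid} $G$ of size $n$ consists of two sets of squares, $\OO=\{O_1,\dots,O_n\}$ and $\XX$, each having one element in every row and every column. It presents an oriented link in $S^3$, and every link arises in this way. We choose the origin so that
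\[
\star:=(0,0)\in\XX .
\]
A \emph{generator} is a permutation $x\in\mathfrak S_n$, identified with its set of \emph{dots} $(k,x(k))$.

\para{Rectangles}\label{par:Rect}

A \emph{rectangle leaving $x$} is a rectangle $\rho\subset\R^2$ with horizontal and vertical sides, taken up to translation by $n\Z^2$, whose south-west and north-east corners project to two distinct dots of $x$. Suppose that its left and right sides lie over the lines $k$ and $l$. Replacing these two dots by the projections of the other two corners gives the generator $y=x\circ(k\,l)$. We say that $\rho$ \emph{connects $x$ to $y$}.

The rectangle is \emph{short} if its width and its height are less than $n$, and \emph{long} otherwise. Short rectangles are embedded in the torus; they are the rectangles of \cite{MOST,OSS}. For a short rectangle, $T(\rho)$ denotes the number of dots of $x$ in its interior. A rectangle is \emph{empty} if it is short and $T(\rho)=0$.

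\para{Signs}\label{par:Signs}

We use the signs given by the spin extension of $\mathfrak S_n$ \cite{Gal}, \cite[Ch.~15]{OSS}. In the real Clifford algebra with anti-commuting generators $\xi_1,\dots,\xi_n$ of square $-1$, put $t_{kl}=(\xi_k-\xi_l)/\sqrt2$ for $k\neq l$. Then
\begin{equation}\label{eq:Spin}
t_{lk}=-t_{kl},\qquad t_{kl}^2=-1,\qquad
t_{kl}\,t_{k'l'}=-t_{s(k')s(l')}\,t_{kl}\quad\text{where }s=(k\,l).
\end{equation}
These elements generate a group which maps onto $\mathfrak S_n$ by $t_{kl}\mapsto(k\,l)$, with kernel $\{\pm1\}$. Choose a lift $\tilde x$ of each generator $x$. If $\rho$ connects $x$ to $y$, with left side over the line $k$ and right side over the line $l$, its sign is defined by
\[
\tilde x\,t_{kl}=\e(\rho)\,\tilde y .
\]
On empty rectangles, this is a sign assignment in the sense of \cite{MOST}. Another choice of lifts, or of origin, only changes the signs of some generators.

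\para{The two differentials}\label{par:Diff}

Let $C^-(G)$ be the free $\Z[U_1,\dots,U_n]$--module on the generators, and $C^-(G)[v]=C^-(G)\otimes\Z[v]$. Write $U^\rho=\prod_iU_i^{\rho(O_i)}$, where $\rho(O_i)$ is the multiplicity of $\rho$ at $O_i$. The usual and the enhanced differentials are the $\Z[U_1,\dots,U_n,v]$--linear maps given by
\[
\p^-(x)=\sum_{\rho\text{ empty}}\e(\rho)\,U^\rho\,y,
\qquad
\p^-_v(x)=\sum_{\rho\text{ short}}\e(\rho)\,v^{T(\rho)}\,U^\rho\,y .
\]
Both sums run over rectangles which leave $x$ and avoid $\XX$, and $y$ is the generator to which $\rho$ connects $x$. The homology of $(C^-(G),\p^-)$ is $HL^-(G)$, and that of $(C^-(G)[v],\p^-_v)$ is $HL^-_v(G)$.

There is a Maslov grading $M$, and an Alexander grading $A_c$ for each component $c$ of the link. We only need the following property \cite{MOST}: if an empty rectangle $\rho$ connects $x$ to $y$, then
\begin{equation}\label{eq:Gradings}
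M(x)-M(y)=1-2\rho(\OO),\qquad A_c(x)-A_c(y)=\rho(\XX_c)-\rho(\OO_c).
\end{equation}
Here $\rho(S)$ is the total multiplicity of $\rho$ on a set $S$ of squares, and $\OO_c$, $\XX_c$ are the decorations of $c$. The variable $U_i$ lowers $M$ by $2$ and the Alexander grading of its component by $1$. The variable $v$ raises $M$ by $2$ and preserves each $A_c$.

\begin{theo}\label{Main}
For every grid $G$, there is an isomorphism of chain complexes over $\Z[U_1,\dots,U_n,v]$
\[
\Psi\colon\big(C^-(G)[v],\p^-\big)\longrightarrow\big(C^-(G)[v],\p^-_v\big)
\]
which preserves the Maslov grading and all the Alexander gradings, and which is the identity modulo $v$. In particular, $HL^-_v(G)\cong HL^-(G)\otimes\Z[v]$ as graded modules.
\end{theo}

The next four sections contain the proof.

\section{Polygons on the bare torus}\label{sec:Domains}

We now forget all the decorations and keep only the square $\star$.

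\para{Domains}\label{par:Domains}

For an integer valued function $D$ on the squares, define a function on the vertices by
\[
\Delta D(k,l)=D(k,l)+D(k-1,l-1)-D(k-1,l)-D(k,l-1).
\]
A \emph{domain from $x$ to $y$} is such a function $D$ with $D(\star)=0$ and $\Delta D=\mathbf 1_x-\mathbf 1_y$. The generators $x$ and $y$ are part of the data. The domain is \emph{positive} if $D\geq0$. A rectangle which avoids $\star$ is regarded as a positive domain, through its multiplicities.

For $0\leq i,j\leq n$, put $R_x(i,j)=\#\{k\leq i\mid x(k)\leq j\}$. Then $\Delta R_x=\mathbf 1_x$, and $R_x-R_y$ vanishes when $i$ or $j$ is $0$ or $n$. So $R_x-R_y$ is a domain from $x$ to $y$. A function killed by $\Delta$ is the sum of a function of $i$ and a function of $j$. Hence the domains from $x$ to $y$ are exactly the functions
\begin{equation}\label{eq:Coordinates}
D(i,j)=R_x(i,j)-R_y(i,j)+a_i+b_j,\qquad a_0=a_n=b_0=b_n=0 .
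\end{equation}
Here $a_i=D(i,0)$ and $b_j=D(0,j)$, so these integers are non-negative when $D$ is positive. With $|a|=\sum a_i$ and $|b|=\sum b_j$, the \emph{index} of $D$ is
\[
\mu(D)=\inv(y)-\inv(x)+2|a|+2|b|,
\]
where $\inv$ is the number of inversions.

\para{The algebra $\A$}\label{par:Algebra}

Let $\A$ be the free $\Z$--module on the positive domains. If $D$ goes from $x$ to $y$ and $E$ from $y$ to $z$, their product $DE$ is the domain from $x$ to $z$ obtained by adding the multiplicities. All other products are zero. The unit is the sum of the $n!$ domains with null multiplicities. The index is additive, so $\A=\bigoplus_m\A^m$ is a graded ring. By \eqref{eq:Coordinates}, each $\A^m$ has finite rank.

For $1\leq i\leq n-1$, let $\V_i\in\A^2$ be the sum, over all generators $x$, of the column $i$ seen as a domain from $x$ to $x$. Define $\HH_i\in\A^2$ in the same way from the row $i$. These \emph{annuli} are central. We denote by $\ZZ$ the subring and by $\I$ the ideal of $\A$ that they generate. For an interval $B\subset\{1,\dots,n-1\}$, we put $\V_B=\prod_{i\in B}\V_i$ and $\HH_B=\prod_{i\in B}\HH_i$.

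A series $\sum_kv^k\alpha_k\in\A[[v]]$ is \emph{homogeneous of degree $m$} if $\alpha_k\in\A^{m+2k}$ for all $k$.

\para{Rectangles as domains}\label{par:List}

A rectangle is \emph{inner} if it avoids the row $0$ and the column $0$.

\begin{lemma}\label{List}
Let $k<l$, let $u$ be a generator with $u(k)<u(l)$, and let $u'=u\circ(k\,l)$. Put $A=\{k,\dots,l-1\}$ and $B=\{u(k),\dots,u(l)-1\}$. Let $\rho$ be the inner rectangle made of the squares in $A\times B$. Let $\rho_\V$ and $\rho_\HH$ be its complements in the annuli $\V_A$ and $\HH_B$.
\begin{enumerate}
\item[i)] The rectangles which avoid $\star$ and connect $u$ to $u'$ are $\rho$, and $\rho\V_A^m$, $\rho\HH_B^m$ for $m\geq1$. Those which connect $u'$ to $u$ are $\rho_\V\V_A^m$ and $\rho_\HH\HH_B^m$ for $m\geq0$.
\item[ii)] The sign of such a rectangle does not depend on $m$. Moreover $\e(\rho)\e(\rho_\V)=-1$ and $\e(\rho)\e(\rho_\HH)=1$.
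\item[iii)] Each of $\rho$, $\rho_\V$ and $\rho_\HH$ has index $1+2T$.
\end{enumerate}
\end{lemma}

\begin{proof}
A rectangle avoids $\star$ if and only if it avoids the column $0$ or the row $0$. This means that its horizontal extent is exactly $A$, or that its vertical extent is exactly $B$. Listing the possibilities for the other extent gives i).

The sign only depends on the two generators and on the lines under the left and right sides. The two products in ii) are $t_{kl}t_{kl}=-1$ and $t_{kl}t_{lk}=1$.

Finally, $\mu(\rho)=\inv(u')-\inv(u)=1+2T(\rho)$. We have $\mu(\rho)+\mu(\rho_\V)=2|A|$ and $T(\rho)+T(\rho_\V)=|A|-1$, which gives iii) for $\rho_\V$. The case of $\rho_\HH$ is the same.
\end{proof}

Thus every rectangle avoiding $\star$ has odd positive index, and those of index $1$ are the empty ones. We can therefore define a homogeneous series of degree $1$ by
\[
\delta=\sum_{k\geq0}v^k\delta_k:=\sum_{\rho}\e(\rho)\,v^{(\mu(\rho)-1)/2}\,\rho ,
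\]
where $\rho$ runs over all the rectangles avoiding $\star$, short or long. Its constant term $\delta_0$ is the signed sum of the empty ones.

\para{Putting the decorations back}\label{par:Action}

Given a grid $G$ of size $n$, we let $\A$ act on $C^-(G)$ on the right. We set $x\cdot D=\prod_iU_i^{D(O_i)}\,y$ if $D$ goes from $x$ to $y$ and vanishes on $\XX$, and $x\cdot D=0$ otherwise. This is an action, since a sum of positive domains vanishes on $\XX$ only when both terms do.

\begin{prop}\label{Action}
A homogeneous series of degree $m$ acts on $C^-(G)[v]$ by a map which lowers $M$ by $m$ and preserves each $A_c$. It acts by zero if it belongs to $\I[[v]]$. The series $\delta_0$ and $\delta$ act by $\p^-$ and $\p^-_v$.
\end{prop}

\begin{proof}
If a positive domain vanishes on $(i,j)\in\XX$, then $a_i+b_j\leq n$ by \eqref{eq:Coordinates}. Since $\XX$ meets every row and every column, only finitely many positive domains vanish on $\XX$. So only finitely many terms of a homogeneous series act non-trivially.

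For every domain $D$ from $x$ to $y$, positive or not, we have
\[
M(x)-M(y)=\mu(D)-2D(\OO),\qquad A_c(x)-A_c(y)=D(\XX_c)-D(\OO_c).
\]
Indeed, these relations are additive, and they hold for empty rectangles by \eqref{eq:Gradings}. Now $R_x-R_y$ is a signed sum of inner rectangles of width one, since adjacent transpositions generate $\mathfrak S_n$. A column or a row is the sum of two short rectangles of width or height one. All these rectangles are empty, so the relations follow from \eqref{eq:Coordinates}. This proves the first assertion.

Every annulus contains an $X$, so $\I$ acts by zero. In particular, long rectangles act by zero. A rectangle which avoids $\XX$ also avoids $\star$, and the last assertion follows from Lemma~\ref{List}~iii).
\end{proof}

\para{The square of $\delta$}\label{par:Square}

Long rectangles are invisible on a grid, but they are needed for the following statement.

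\begin{prop}\label{Square}
We have
\[
\delta^2=\sum_{B}\ \sum_{m\geq1}m\,v^{m|B|-1}\big(\HH_B^m-\V_B^m\big),
\]
where $B$ runs over the non-empty intervals of $\{1,\dots,n-1\}$. In particular, $\delta^2\in\ZZ[[v]]$ and $\delta_0^2=\sum_i(\HH_i-\V_i)$.
\end{prop}

\begin{proof}
Fix a generator $x$, and consider the pairs $(\rho,\rho')$ of consecutive rectangles starting from $x$. The domain $\rho\rho'$ determines the power of $v$ attached to the pair. Moreover, the sum of two rectangles avoids $\star$ if and only if both do. We distinguish three cases, according to the transpositions underlying $\rho$ and $\rho'$.

\emph{They are disjoint.} The same two rectangles can be applied in the other order. By \eqref{eq:Spin}, the two terms cancel.

\emph{They have exactly one index in common.} Exactly one dot of the intermediate generator is then a corner of both rectangles. It is the north-west or south-east corner of $\rho$, and the south-west or north-east corner of $\rho'$. Place $\rho$ and $\rho'$ in $\R^2$ so that these corners coincide. They lie in adjacent quadrants. Their sides along the common ray have different lengths, since they end over different lines of the torus. So their union is an L-shaped hexagon in $\R^2$. Its three vertical sides lie over three distinct lines, and so do its three horizontal sides.

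This hexagon can be cut at its reflex corner either vertically or horizontally. Each cut gives two rectangles, exactly one of which leaves $x$, and the other one follows it. Exchanging the two cuts is thus a fixed point free involution on the pairs under consideration, and it preserves the domain.

Let $k,l,m$ be the lines under the vertical sides, from left to right. The vertical cut involves $t_{kl}$ and $t_{lm}$. The horizontal cut involves $t_{km}$ and one of $t_{kl}$, $t_{lm}$. By \eqref{eq:Spin},
\[
t_{km}t_{kl}=t_{lm}t_{km}=-t_{kl}t_{lm},\qquad
t_{km}t_{lm}=t_{kl}t_{km}=-t_{lm}t_{kl}.
\]
These two chains of equalities lie over two different $3$--cycles. The two cuts induce the same permutation, so they belong to the same chain. Hence they have opposite signs, and cancel.

\emph{They are equal.} Let $(k\,l)$ be the transposition, and use the notation of Lemma~\ref{List} (\S\ref{par:List}), with $x$ equal to $u$ or $u'$. Put
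\[
h=\sum_{m\geq1}\big(v^{|B|}\HH_B\big)^m,\qquad w=\sum_{m\geq1}\big(v^{|A|}\V_A\big)^m .
\]
By that lemma, whether $x$ is $u$ or $u'$, these pairs add up to the part starting from $x$ of
\[
v^{-1}(1+h+w)(h-w)=v^{-1}(h+h^2)-v^{-1}(w+w^2).
\]
We have $h+h^2=\sum_m m\,(v^{|B|}\HH_B)^m$, and likewise for $w$. When $\{k,l\}$ runs over all pairs, both $A$ and $B$ run once over all the non-empty intervals. Summing over $\{k,l\}$ and over $x$ gives the formula.
\end{proof}

Since $\delta_0^2$ is central, the map
\[
d\alpha=\delta_0\,\alpha-(-1)^m\alpha\,\delta_0\qquad(\alpha\in\A^m)
\]
satisfies $d^2=0$. It raises the index by one.

\begin{defi}\label{Deformation}
A \emph{deformation} is a homogeneous series $\gamma\in\A[[v]]$ of degree $1$, with constant term $\delta_0$, such that $\gamma^2\in\ZZ[[v]]$.
\end{defi}

By Proposition~\ref{Square}, $\delta$ is a deformation. It is not conjugate to $\delta_0$, because their squares are central and different. Switches will let us change the square.

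\section{Switch morphisms}\label{sec:Switch}

\para{Peaks}\label{par:Peaks}

The \emph{peaks} are the points $c_i=(i,\frac12)$ and $c'_i=(\frac12,i)$, for $1\leq i\leq n-1$. For a domain $D$ written as in \eqref{eq:Coordinates}, the \emph{jumps} of $D$ at the peaks are
\[
e_{c_i}(D)=a_{i-1}-a_i,\qquad e_{c'_i}(D)=b_i-b_{i-1}.
\]
For a short rectangle $\rho$, the jump $e_p(\rho)$ is $1$ if $p$ lies on its right or bottom side, $-1$ if $p$ lies on its left or top side, and $0$ otherwise. The \emph{switch morphism} at a peak $p$ is
\[
f_p=\sum_{\rho}\e(\rho)\,e_p(\rho)\,\rho\ \in\A^1,
\]
where $\rho$ runs over the empty rectangles avoiding $\star$.

\begin{remark}
In \cite[\S II.2]{Aud}, a vertical line is doubled into two arcs, and the switch morphism counts pentagons with a corner at a point where the arcs cross. When the arcs are merged, such a pentagon becomes a rectangle with this point on a vertical side. Its sign is the sign of the rectangle, reversed if the peak points to the left. So $f_p$ is that morphism with the arcs merged and the decorations erased.
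\end{remark}

\begin{lemma}\label{SwitchBoundary}
With the convention $\V_0=\HH_0=0$, we have
\[
df_{c_i}=\V_i-\V_{i-1},\qquad df_{c'_i}=\HH_i-\HH_{i-1}.
\]
Consequently, for $k\geq0$, every element of $\ZZ\cap\A^{2k+2}$ can be written $d\big(\sum_pz_pf_p\big)$ with $z_p\in\ZZ\cap\A^{2k}$.
\end{lemma}

\begin{proof}
Jumps are additive, so $D\mapsto e_p(D)D$ is a derivation of $\A$. It sends $\delta_0$ to $f_p$, hence $\delta_0^2$ to $df_p$. Applying it to $\delta_0^2=\sum_i(\HH_i-\V_i)$ gives the two formulas.

It follows that every annulus is an integer combination of the $df_p$. An element of $\ZZ\cap\A^{2k+2}$ is a homogeneous polynomial of degree $k+1$ in the annuli, so it has the form $\sum_pz_p\,df_p$. Finally, $d$ is $\ZZ$--linear.
\end{proof}

\para{Completion}\label{par:Completion}

Adding switch morphisms to a deformation does not give a deformation in general. Further terms are needed, and they can all be written at once.

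\begin{prop}\label{Completion}
Let $\gamma$ be a deformation, let $k\geq1$, and let $z_p\in\ZZ\cap\A^{2k}$ for each peak $p$. There is a deformation $\gamma'$ such that
\[
\gamma'=\gamma+v^k\sum_pz_pf_p+O(v^{k+1})
\qquad\text{and}\qquad
\gamma'\equiv\gamma\pmod{\I[[v]]}.
\]
\end{prop}

\begin{proof}
The series $\lambda_p=1+v^kz_p$ is invertible in $\ZZ[[v]]$ and homogeneous of degree $0$. For a positive domain $D$, put
\begin{equation}\label{eq:Completion}
S(D)=\prod_p\lambda_p^{\,e_p(D)}\;D ,
\end{equation}
and extend $S$ to $\A[[v]]$ term by term. The $\lambda_p$ are central and the jumps are additive, so $S$ is a ring homomorphism. It preserves homogeneity and degrees. It sends each annulus to a multiple of itself by an element of $\ZZ[[v]]$, so it preserves $\ZZ[[v]]$.

Put $\gamma'=S(\gamma)$. Then $\gamma'^2=S(\gamma^2)\in\ZZ[[v]]$. The first relation holds because $\lambda_p^{\,e}=1+e\,v^kz_p+O(v^{k+1})$ for every $e\in\Z$, and because the constant term of $\gamma$ is $\delta_0$. In particular, $\gamma'$ is a deformation. Since $k\geq1$, each $z_p$ lies in $\I$. So $\lambda_p^{\pm1}\equiv1$ modulo $\I[[v]]$, which gives the second relation.
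\end{proof}

\begin{remark}
Formula \eqref{eq:Completion} resembles Audoux's completion. To see this, take instead $\lambda_p=1+\zeta_p$, where the $\zeta_p$ are commuting variables of square zero, standing for the directions of a cube. Then
\[
S(\delta_0)=\sum_{\rho}\e(\rho)\prod_p\big(1+e_p(\rho)\zeta_p\big)\,\rho .
\]
The terms of degree one in the $\zeta_p$ are the edges of the cube of resolution of \cite[\S II.3]{Aud}. Those of degree two are its hexagonal diagonals. Those of degree three and four are the heptagons and octagons of \cite[App.~B]{Aud}. Here, the directions of the cube correspond to polynomials in the annuli.
\end{remark}

\section{Acyclicity}\label{sec:Acyclicity}

\begin{prop}[compare \cite{MS}]\label{Acyclic}
For every $m\neq0$, we have $H^m(\A,d)=0$.
\end{prop}

We prove this by passing twice to an associated graded complex. Each $\A^m$ has finite rank, so the filtrations are finite in each degree. If the graded complex has no cohomology in degree $m$, then neither has the filtered one.

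\para{A first filtration}\label{par:First}

For a positive domain $D$ from $x$ to $y$, put
\[
\omega(D)=\inv(y)+2|a|+2|b|=\mu(D)+\inv(x).
\]
The terms of $dD$ are obtained by multiplying $D$ by an empty rectangle. A multiplication on the right keeps $x$, so it increases $\omega$ by one. A multiplication on the left keeps $y$. It keeps $a$ and $b$ if the rectangle is inner, and it increases $|a|+|b|$ otherwise.

So $\omega$ defines a filtration. The graded complex splits into subcomplexes $C(y,a,b)$, indexed by a generator $y$ and by non-negative sequences $a$ and $b$. Fix such a triple. For each generator $x$, let $D_x$ be the domain from $x$ to $y$ given by \eqref{eq:Coordinates}. Then $C(y,a,b)$ is spanned by those $D_x$ which are positive, and its differential is
\[
D_x\longmapsto\sum\e(\rho)\,D_{x'},
\]
the sum being over the empty inner rectangles $\rho$ connecting some generator $x'$ to $x$.

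Suppose that $y=\mathrm{Id}$ and $a=b=0$. Since $R_x(i,j)\leq\min(i,j)=R_{\mathrm{Id}}(i,j)$, the domain $D_x$ is positive only for $x=\mathrm{Id}$. This summand is a copy of $\Z$ in degree $0$. It remains to show that all the others are acyclic.

\para{Crushing a column}\label{par:Crushing}

\begin{lemma}\label{Redundant}
Suppose that $a\neq0$ or $y\neq\mathrm{Id}$. There is an $i\in\{1,\dots,n-1\}$ such that, for every generator $x$ and every $j$,
\[
D_x(i,j)\geq\min\big(D_x(i-1,j),\,D_x(i+1,j)\big).
\]
\end{lemma}

\begin{proof}
For $1\leq i\leq n$, formula \eqref{eq:Coordinates} gives
\begin{equation}\label{eq:Step}
D_x(i,j)-D_x(i-1,j)=[x(i)\leq j]-[y(i)\leq j]+a_i-a_{i-1},
\end{equation}
where a bracket is $1$ if the condition holds and $0$ otherwise.

If $a\neq0$, choose $i$ with $a_i>a_{i-1}$. This is possible since $a_0=0$ and $a\geq0$. Then \eqref{eq:Step} is non-negative.

If $a=0$, choose $i$ with $y(i)>y(i+1)$. For $j<y(i)$, formula \eqref{eq:Step} gives $D_x(i,j)\geq D_x(i-1,j)$. For $j\geq y(i)$, we have $y(i+1)\leq j$, and the same formula at $i+1$ gives $D_x(i,j)\geq D_x(i+1,j)$.
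\end{proof}

\begin{proof}[Proof of Proposition~\ref{Acyclic}]
Suppose first that $a\neq0$ or $y\neq\mathrm{Id}$. Take $i$ as in Lemma~\ref{Redundant} and put $s=(i\ \,i{+}1)$. By the lemma, $D_x$ is positive as soon as it is non-negative outside the column $i$. The domains $D_x$ and $D_{x\circ s}$ agree outside this column. So the basis of $C(y,a,b)$ is a union of pairs $\{D_x,D_{x\circ s}\}$.

Now crush the column $i$: filter $C(y,a,b)$ by the total multiplicity outside this column. The graded differential only counts the inner rectangles contained in the column $i$. Such a rectangle joins the two members of a pair. Conversely, in each pair exactly one member $x$ satisfies $x(i)<x(i+1)$, and exactly one inner rectangle connects it to $x\circ s$. This rectangle has width one, so it is empty. The graded complex is thus a sum of copies of $\Z\xrightarrow{\pm1}\Z$, and $C(y,a,b)$ is acyclic.

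In the remaining case, $b\neq0$. Choose $j$ with $b_j>b_{j-1}$. For every $x$ and every $i$,
\[
D_x(i,j)-D_x(i,j-1)=[x^{-1}(j)\leq i]-[y^{-1}(j)\leq i]+b_j-b_{j-1}\geq0 .
\]
The same argument then applies, crushing the row $j$ and pairing $x$ with $(j\ \,j{+}1)\circ x$.
\end{proof}

\section{Rigidity}\label{sec:Rigidity}

\para{Straightening a deformation}\label{par:Straight}

\begin{theo}\label{Rigidity}
For every deformation $\gamma$, there is a homogeneous series $\Gamma\in\A[[v]]$ of degree $0$, with constant term $1$, such that
\[
\Gamma\,\gamma\equiv\delta_0\,\Gamma\pmod{\I[[v]]}.
\]
\end{theo}

\begin{proof}
We construct deformations $\gamma^{(k)}=\delta_0+O(v^k)$ by induction on $k\geq1$, starting from $\gamma^{(1)}=\gamma$. Write
\[
\gamma^{(k)}=\delta_0+v^k\beta+O(v^{k+1}),\qquad\beta\in\A^{2k+1}.
\]
The coefficient of $v^k$ in $(\gamma^{(k)})^2$ is $\delta_0\beta+\beta\delta_0=d\beta$. Hence $d\beta\in\ZZ\cap\A^{2k+2}$. By Lemma~\ref{SwitchBoundary} (\S\ref{par:Peaks}), there are elements $z_p\in\ZZ\cap\A^{2k}$ such that
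\[
\beta'=\beta+\sum_pz_pf_p
\]
satisfies $d\beta'=0$. By Proposition~\ref{Completion} (\S\ref{par:Completion}), there is a deformation
\[
\gamma'=\delta_0+v^k\beta'+O(v^{k+1})
\]
which is congruent to $\gamma^{(k)}$ modulo $\I[[v]]$.

By Proposition~\ref{Acyclic}, $\beta'=d\varphi=\delta_0\varphi-\varphi\delta_0$ for some $\varphi\in\A^{2k}$. Put
\[
g_k=1+v^k\varphi,\qquad\gamma^{(k+1)}=g_k\,\gamma'\,g_k^{-1}.
\]
Since $\gamma'^2$ is central, $(\gamma^{(k+1)})^2=\gamma'^2$, and $\gamma^{(k+1)}$ is a deformation. Its coefficient of $v^k$ is $\beta'+\varphi\delta_0-\delta_0\varphi=0$. This completes the induction.

Let $\Gamma_k=g_k\cdots g_1$. By construction,
\[
\Gamma_k\,\gamma\equiv\gamma^{(k+1)}\,\Gamma_k\pmod{\I[[v]]}.
\]
Each coefficient of $\Gamma_k$ is eventually constant, and $\gamma^{(k+1)}=\delta_0+O(v^{k+1})$. So the limit $\Gamma$ of the $\Gamma_k$ has the required properties.
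\end{proof}

\para{Back to the grid}\label{par:Proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
By Proposition~\ref{Square} (\S\ref{par:Square}), we may apply Theorem~\ref{Rigidity} to $\gamma=\delta$. For $\eta\in C^-(G)[v]$, put
\[
\Psi(\eta)=\eta\cdot\Gamma .
\]
By Proposition~\ref{Action} (\S\ref{par:Action}), this map is well defined and preserves all the gradings. It is $\Z[U_1,\dots,U_n,v]$--linear and equal to the identity modulo $v$. It is invertible, because $\Gamma^{-1}$ is also a homogeneous series of degree $0$. Finally, $\I[[v]]$ acts by zero, so
\[
\p^-_v\big(\Psi(\eta)\big)=\eta\cdot\Gamma\delta=\eta\cdot\delta_0\Gamma=\Psi\big(\p^-(\eta)\big).\qedhere
\]
\end{proof}

\begin{remark}
The series $\Gamma$ is chosen before the decorations. A single formula therefore gives $\Psi$ for all the grids of size $n$.
\end{remark}

\section{Discussion on the enhanced invariants}\label{sec:Discussion}

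\para{Variants}\label{par:Variants}

An isomorphism of complexes survives every change of coefficients. This gives the next two statements.

\begin{cor}\label{Versions}
For every $\Z[U_1,\dots,U_n]$--module $N$,
\[
H_*\big(C^-(G)[v]\otimes N,\p^-_v\big)\cong H_*\big(C^-(G)\otimes N,\p^-\big)\otimes_\Z\Z[v].
\]
In particular, \eqref{eq:Question} holds with coefficients in any commutative ring, and for the versions in which some of the $U_i$ are identified or sent to zero.
\end{cor}

So every invariant read from the graded module $HL^-_v$, such as an analogue of $\tau$ or a torsion order, is determined by $HL^-$.

\begin{cor}
Allowing all short rectangles in the definition of $\p^-$, with no extra weight, gives a complex isomorphic to $C^-(G)$. The isomorphism preserves the Alexander gradings and the Maslov grading modulo $2$.
\end{cor}

\begin{proof}
Set $v=1$ in Theorem~\ref{Main}.
\end{proof}

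\begin{remark}
Apart from the gradings, we only used that $\XX$ contains $\star$ and meets every row and every column. So $\Psi$ is still an isomorphism if a row or a column has several $X$'s, as in the grids for spatial graphs of \cite{HO}, and if the other squares carry arbitrary weights in a commutative ring.
\end{remark}

\para{Legendrian and transverse invariants}\label{par:Legendrian}

Let $x^+$ be the generator made of the north-east corners of the squares in $\XX$, and $x^-$ the one made of their south-west corners. Their classes $\lambda^\pm\in HL^-(G)$ are the invariants of the Legendrian link presented by $G$, and $\lambda^+$ is the invariant of its transverse push-off \cite{OST}. The enhanced invariants are the classes of the same generators in $HL^-_v(G)$ \cite{LOPS}.

\begin{theo}\label{Legendrian}
We have $\Psi(x^\pm)=x^\pm$. Hence, in every version of Corollary~\ref{Versions}, the enhanced invariants correspond to $\lambda^\pm\otimes1$. In particular, they vanish exactly when the usual ones do.
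\end{theo}

\begin{proof}
All the domains in $\Gamma-1$ have positive index, so their multiplicities are not all zero. It is thus enough to show that a positive domain $D$ which starts from $x^\pm$ and vanishes on $\XX$ vanishes everywhere.

Suppose that $D$ starts from $x^+$ and that $D(i_0,j_0)>0$. Regard $D$ as a periodic function on the squares of $\R^2$. Let $i_1>i_0$ be minimal with $D(i_1,j_0)=0$. Let $j_1>j_0$ be minimal such that $D(i,j_1)=0$ for some $i$ with $i_0\leq i<i_1$, and fix this $i$. Both integers exist, since every row and every column contains an $X$. Then
\[
\sum_{i<k\leq i_1}\ \sum_{j_0<l\leq j_1}\Delta D(k,l)
=D(i_1,j_1)+D(i,j_0)-D(i,j_1)-D(i_1,j_0)>0 .
\]
So one of these vertices $(k,l)$ lies over a dot of $x^+$, and the square $(k-1,l-1)$ contains an $X$. But $D(k-1,l-1)>0$ by minimality of $i_1$ and $j_1$. This is a contradiction.

A half-turn of the torus preserves $\Delta$ and exchanges the roles of $x^+$ and $x^-$. This gives the other case.
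\end{proof}

\section*{Conclusion}

For links in $S^3$, double points add nothing to the grid complex. We end with three questions which our argument does not answer.

The series $\Gamma$ is obtained by solving linear systems. We do not know a closed formula for it, nor whether it can be chosen to count a simple family of polygons.

We have not shown that $\Psi$ commutes up to homotopy with the maps attached to grid moves, crossing changes or cobordisms. For crossing changes, such a statement would be the first step in treating an enhanced version of the singular homology of \cite{Aud}.

Finally, Lipshitz's construction makes sense in any closed oriented $3$--manifold. Proposition~\ref{Acyclic} uses the combinatorics of the square grid, and we make no claim about this more general case.

\end{document}
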